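\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\DC}{\mathtt{DC}}
\newcommand{\DCN}{\mathtt{DCN}}
\newcommand{\DCmu}{\mathtt{DC}\mu\nu}
\newcommand{\DCPA}{\mathtt{DC}_{\mathsf{PA}}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\IDh}{\widehat{\mathsf{ID}}}
\newcommand{\ID}{\widehat{\mathsf{ID}}_{<\omega}}
\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\Not}{\mathtt{not}}
\newcommand{\Fst}{\mathtt{fst}}
\newcommand{\Snd}{\mathtt{snd}}
\newcommand{\Inl}{\mathtt{inl}}
\newcommand{\Inr}{\mathtt{inr}}
\newcommand{\Succ}{\mathtt{succ}}
\newcommand{\Itr}{\mathtt{itr}}
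\newcommand{\Ind}{\mathtt{ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\rt}{\mathrel{\triangleright}}
\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Grec}{${<}\Gamma_0$-recursive}
\newcommand{\Erec}{${<}\varepsilon_0$-recursive}

\title[The Non-Deterministic Dual Calculus Has Strength $\Gamma_0$]
{The Non-Deterministic Dual Calculus with\\ Natural Numbers Has Strength $\Gamma_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Classical logic, dual calculus, cut elimination, non-determinism,
Peano arithmetic, fixed point theories, realizability}

\begin{document}

\begin{abstract}
This paper determines what the dual calculus with natural numbers computes
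when no evaluation strategy is imposed. The calculus is a classical form of
G\"odel's System~T, so its expected strength is the ordinal $\varepsilon_0$ of
Peano arithmetic. We prove that its strength is $\Gamma_0$, the ordinal of
predicative analysis. The length of the longest reduction and the largest result
of a program are \Grec\ functions of the input, and every \Grec\ function is the
largest result of some program. More exactly, a map from numbers to finite sets
gives the results of a program if and only if it is \Grec\ and has a \Erec\
selection. The upper and lower bounds carry over to unrestricted cut elimination
in Peano arithmetic. Thus one fixed proof can yield witnesses that outgrow all
provably recursive functions of that theory, and there is a single program
whose strong normalization on all inputs has no proof in that theory.
\end{abstract}
\maketitle

\section{Introduction}

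Wadler's dual calculus $\DC$ \cite{Wad03}, like the calculus of Curien and
Herbelin \cite{CH00}, is a notation for proofs in the classical sequent calculus
LK, and its reduction is cut elimination. A cut can often be moved into either of
its two premises. One uniform choice gives call-by-value and the other gives
call-by-name. If both moves are always allowed, the calculus keeps the symmetry
of LK and becomes non-deterministic.

Kimura and Tatsuta \cite{KT13} added inductive and coinductive types to $\DC$.
Their basic system $\DCmu$ is the non-deterministic one. They proved that it is
strongly normalizing, and they used its non-determinism in programs. This raises
the question of how much such programs can compute. The first case is the type of
natural numbers, where the calculus is a classical counterpart of G\"odel's
System~T. With a fixed strategy, control operators are removed by a
continuation-passing translation, and they add no functions to System~T (see
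\cite{GKM13}). One obtains the provably recursive functions of Peano arithmetic
$\PA$, that is, the \Erec\ functions.

The normalization proofs give one sign that the unrestricted calculus may behave
differently. Barbanera and Berardi \cite{BB96} proved strong normalization of a
symmetric calculus for $\PA$ by defining reducibility at each type as a fixed
point. Unlike Tait's predicates for System~T, this definition is not
arithmetical. For propositional calculi the fixed points were later eliminated
\cite{DN07,BN17}, so they could be taken for an artifact of the method.

This paper shows that, once natural numbers are present, the fixed points
measure the strength of the calculus exactly. We study the system $\DCN$, which
is $\DC$ with numerals, successor, and iteration. A program has one numerical
input and one numerical output, and it may have several results for the same
input. We prove the following.
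\begin{enumerate}
\item The set of results and the length of the longest reduction of a program are
\Grec\ functions of the input (Theorem~\ref{thm:upper}).
\item For every \Grec\ function $f$, some program has $f(n)$ among its results on
every input $n$ (Theorem~\ref{thm:lower}).
\item Strong normalization is unprovable in $\PA$ for a single program, and
unprovable in $\ATR$ for the whole calculus (Corollary~\ref{cor:unprov}).
\item A map from numbers to finite sets gives the results of a program exactly
when it is \Grec\ and has a \Erec\ selection (Theorem~\ref{thm:char}).
\item The bounds in (1) and (2) hold for the reduction lengths and the witnesses
of unrestricted cut elimination in $\PA$ (Theorem~\ref{thm:PA}).
\end{enumerate}
For example, there is a program whose results on input $n$ are exactly $0$ and
the length of the Goodstein sequence that starts at $n$.

Both bounds go through Feferman's theory $\ID$ of finitely iterated fixed points
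\cite{Fef82}. For the upper bound we observe that the method of Barbanera and
Berardi needs only some fixed point, and not a least one. The lower bound is the
main new step. Non-determinism lets the terms of one type act as pairs of terms
of that same type, and it lets the coterms act as case distinctions. Every
positive formula can therefore be interpreted inside a single type, and the
fixed point axioms can be realized without recursive types.

The non-confluence of classical cut elimination has been studied as a source of
algorithms in \cite{BBS97}, and quantitatively in \cite{BH11}. The closest result
we know is due to Hetzl \cite{Het12}. For suitable arithmetical theories, he
showed that the number of normal forms of a proof is not bounded by any function
that is provably total in the theory. His bound is a function of the proof. We
fix the proof, vary only a numeral, and determine the exact growth.

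Reducibility by fixed points is also used in \cite{Par00,UB01}. David and Nour
\cite{DN07} and Batty\'anyi and Nour \cite{BN17} gave normalization proofs within
$\PA$ for propositional symmetric calculi. By (3), such proofs cannot be extended
to arithmetic, even one program at a time. Recursion on numbers in the sequent
calculus under call-by-value and call-by-name is studied in \cite{DA23}.

Our lower bound uses Krivine's classical realizability \cite{Kri09}, in a form
adapted to the sequent calculus as in \cite{Mun09}. It is known that a choice
operator makes conjunction equivalent to intersection in this setting
\cite{Geo18,Miq20}. We use that fact together with its dual, at a fixed simple
type, to obtain fixed points.

Sections 2 and 3 define $\DC$ and $\DCN$, and Section 4 gives examples of choice.
Section 5 recalls $\ID$. Section 6 proves the upper bound and Section 7 the lower
bound. Section 8 characterizes the results of programs. Section 9 treats Peano
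arithmetic.

\section{The Dual Calculus $\DC$}

We recall $\DC$ without strategies, in the notation of \cite{KT13}.

\begin{defi}[Types and expressions]
We use $X$ for type variables, $x,y,z,\ldots$ for variables, and
$\alpha,\beta,\gamma,\ldots$ for covariables. An expression $D$ is a term, a
coterm, or a statement.
\[
\begin{array}{lrcl}
\text{Types} & A,B &::=& X\mid A\land B\mid A\lor B\mid\neg A,\\
\text{Terms} & M,N &::=& x\mid\<M,N\>\mid\<M\>\Inl\mid\<M\>\Inr\mid[K]\Not\mid(S).\alpha,\\
\text{Coterms} & K,L &::=& \alpha\mid[K,L]\mid\Fst[K]\mid\Snd[K]\mid\Not\<M\>\mid x.(S),\\
\text{Statements} & S,T &::=& M\bullet K.
\end{array}
\]
Here $(S).\alpha$ binds $\alpha$ and $x.(S)$ binds $x$. Substitution avoids
capture.
\end{defi}

\begin{defi}[Typing]
Expressions are typed under a context $\Gamma$ of variable declarations and a
cocontext $\Delta$ of covariable declarations. We leave these implicit. The
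statement $M\bullet K$ is typed if $M:A$ and $K:A$ for some $A$. The other rules
are as follows.
\[
\begin{array}{ll@{\qquad}ll}
x:A&\text{if $x:A$ is in $\Gamma$},&\alpha:A&\text{if $\alpha:A$ is in $\Delta$},\\
\<M,N\>:A\land B&\text{if $M:A$ and $N:B$},&[K,L]:A\lor B&\text{if $K:A$ and $L:B$},\\
\<M\>\Inl:A\lor B&\text{if $M:A$},&\Fst[K]:A\land B&\text{if $K:A$},\\
\<M\>\Inr:A\lor B&\text{if $M:B$},&\Snd[K]:A\land B&\text{if $K:B$},\\
{}[K]\Not:\neg A&\text{if $K:A$},&\Not\<M\>:\neg A&\text{if $M:A$},\\
(S).\alpha:A&\text{if $S$ is typed with $\alpha:A$},&x.(S):A&\text{if $S$ is typed with $x:A$}.
\end{array}
\]
We write $\Gamma\mid S\vdash\Delta$ when $S$ is typed under $\Gamma$ and $\Delta$.
\end{defi}

\begin{defi}[Reduction]
The root steps $\rt$ are given by the following rules.
\[
\begin{array}{l@{\qquad}l}
\<M,N\>\bullet\Fst[K]\rt M\bullet K,&\<M\>\Inl\bullet[K,L]\rt M\bullet K,\\
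\<M,N\>\bullet\Snd[K]\rt N\bullet K,&\<M\>\Inr\bullet[K,L]\rt M\bullet L,\\
{}[K]\Not\bullet\Not\<M\>\rt M\bullet K,\\
(S).\alpha\bullet K\rt S[K/\alpha]\quad(\beta R),&M\bullet x.(S)\rt S[M/x]\quad(\beta L).
\end{array}
\]
The relation $\to$ applies a root step to any substatement of an expression.
\end{defi}

The only overlap between these rules is the statement $(S).\alpha\bullet x.(T)$.
We call $D$ \emph{strongly normalizing} (SN) if the lengths of the reductions from
$D$ are bounded, and we write $h(D)$ for the greatest length. Reduction is finitely
branching, so this agrees with the usual notion and is a $\Sigma^0_1$ property.

\section{The Dual Calculus $\DCN$ with Natural Numbers}

This section adds natural numbers to $\DC$ and proves some basic facts about
root steps.

\begin{defi}[$\DCN$]
The system $\DCN$ extends $\DC$ with a type $\Nat$, a term $\num n$ for each number
$n$, and coterms $\Succ[K]$ and $\Itr_x[M,N,K]$. The last one binds $x$ in $M$. The
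typing rules are
\[
\begin{array}{ll}
\num n:\Nat,\\
\Succ[K]:\Nat&\text{if $K:\Nat$},\\
\Itr_x[M,N,K]:\Nat&\text{if $N:B$, $K:B$, and $M:B$ with $x:B$},
\end{array}
\]
where $B$ is any type. The new root steps are
\[
\num n\bullet\Succ[K]\rt\num{n+1}\bullet K,\qquad
\num n\bullet\Itr_x[M,N,K]\rt M^n(N)\bullet K,
\]
where $M^0(N)=N$ and $M^{k+1}(N)=M[M^k(N)/x]$.
\end{defi}

\begin{defi}[Programs]
A \emph{program} is a statement $S$ with $x:\Nat\mid S\vdash\alpha:\Nat$. Its set of
\emph{results} and its \emph{reduction length} on input $n$ are
\[
\Res_S(n)=\{m\mid S[\num n/x]\to^*\num m\bullet\alpha\},\qquad
h_S(n)=h(S[\num n/x]).
\]
\end{defi}

\begin{lem}\label{lem:root}
The following hold for arbitrary expressions. Claims {\rm(1)} and {\rm(2)} are
provable in $\PA$.
\begin{enumerate}
\item If $M\to^*M'$, $K\to^*K'$, and $M'\bullet K'\rt T'$, then
$M\bullet K\rt T\to^*T'$ for some $T$.
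\item A term or coterm is SN if its immediate subexpressions are SN. A statement
$M\bullet K$ is SN if $M$, $K$, and all $T$ with $M\bullet K\rt T$ are SN.
\item If $S$ is SN and $S\to^*\num m\bullet\alpha$, then $S\rt^*\num m\bullet\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every redex is a statement. Hence reduction of a term or coterm keeps its
outermost constructor and reduces its immediate subexpressions. Whether a root
rule applies depends only on the two outermost constructors. So the rule used for
$M'\bullet K'$ also gives $M\bullet K\rt T$. We have $T\to^*T'$ because $\to^*$ is
compatible with substitution.

(2) The first part follows from the same observation. A reduction from
$M\bullet K$ has at most $h(M)+h(K)$ steps before its first root step. By (1) it has
at most $h(T)$ steps after that, where $T$ is one of the at most two root reducts
of $M\bullet K$.

(3) We use induction on $h(S)$. If the reduction has no root step, then
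$S=\num m\bullet\alpha$. Otherwise (1) gives $S\rt T\to^*\num m\bullet\alpha$, and
$h(T)<h(S)$.
\end{proof}

\begin{rem}\label{rem:KT}
The new constructors are definable in $\DCmu$. In the notation of
\cite[Section~4]{KT13}, send $\num n$ to $\tilde n$, send $\Succ[K]$ to
$y.(\Succ\<y\>\bullet K)$, and send $\Itr_x[M,N,K]$ to
$\mathtt{Itr}^B[\lambda x.M,N,K]$. The first new rule becomes a $(\beta L)$-step, and
the second becomes the reduction for $\mathtt{Itr}$ given there. So our lower bound
also holds for the part of $\DCmu$ whose only fixed point type is $\Nat$. We claim
the upper bound for $\DCN$, where the successor acts on numerals only.
\end{rem}

\begin{rem}
The system of \cite{KT13} also has the $\eta$-steps $(M\bullet\alpha).\alpha\to M$ and
$x.(x\bullet K)\to K$, with $\alpha$ and $x$ fresh. The usual postponement argument
(compare \cite{DN07}) shows that they do not affect our theorems on $\DCN$. Call our
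steps $\beta$-steps. An $\eta$-step whose redex is one of the two sides of a statement
is also a $\beta$-step. Any other $\eta$-step keeps the outermost constructors of the
sides of every remaining statement. Thus an $\eta$-step followed by a $\beta$-step can
be replaced by a reduction that begins with a $\beta$-step. By repetition, a
reduction with $k\geq1$ $\beta$-steps can be made to begin with a $\beta$-step and
still have at least $k$ of them.

By induction on $h(D)$, a mixed reduction from $D$ has at most $h(D)$ $\beta$-steps.
Since $\eta$-steps shrink expressions, its length is bounded by a primitive recursive
function of $D$ and $h(D)$. An $\eta$-step that produces $\num m\bullet\alpha$ is a
$\beta$-step, so the same induction shows that no new results appear.
\end{rem}

\section{Examples}\label{sec:ex}

The overlap of $(\beta R)$ and $(\beta L)$ gives a choice operator. This is Lafont's
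example \cite[Appendix~B]{GLT89}, and its version for terms appears in
\cite[Section~4]{KT13}. With fresh bound names, put
\begin{gather*}
S\oplus T=(S).\beta\bullet y.(T),\\
M\oplus N=((M\bullet\gamma)\oplus(N\bullet\gamma)).\gamma,\qquad
K\oplus L=z.((z\bullet K)\oplus(z\bullet L)).
\end{gather*}
The first is typed if $S$ and $T$ are. The other two have type $A$ if both arguments
have type $A$. For $i=1,2$ we have
\begin{equation}\label{eq:choice}
S_1\oplus S_2\to S_i,\qquad
(M_1\oplus M_2)\bullet K\to^*M_i\bullet K,\qquad
M\bullet(K_1\oplus K_2)\to^*M\bullet K_i.
\end{equation}

For example, let $M=y\oplus(y\bullet\Succ[\beta]).\beta$ and
$C=\Itr_y[M,\num0,\gamma]$. The statement $M^{j+1}(\num0)\bullet K$ reduces both to
$M^j(\num0)\bullet K$ and to $M^j(\num0)\bullet\Succ[K]$. By induction on $j$, we get
$M^j(\num0)\bullet K\to^*\num k\bullet K$ for all $K$ and all $k\leq j$. Hence
\begin{equation}\label{eq:C}
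\num m\bullet C\to^*\num k\bullet\gamma\qquad\text{for every }k\leq m.
\end{equation}

The following reading of \eqref{eq:choice} motivates Section~\ref{sec:real}. Suppose
that we ask only whether some reduction reaches a given result. Then $M\oplus N$ serves
as a pair whose projections need not be written, and $K\oplus L$ serves as a case
distinction whose injections need not be written. Neither operation raises the type,
so they can alternate to any depth within one type. For this, $M\oplus N$ and
$K\oplus L$ must be substitutable before the choice is made. Call-by-value forbids this
for the first, and call-by-name forbids it for the second.

\section{The Fixed Point Theory $\ID$}

We recall the theory that will measure $\DCN$. The language of $\PA$ has equality and
symbols for all primitive recursive functions. We use $a,b,c$ for its variables and
$s,t$ for its terms, and $t+1$ is the successor of $t$. Implication and equivalence
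are defined from $\land$, $\lor$, and $\neg$.

\begin{defi}[$\ID$]
Let $\IDh_0$ be $\PA$. Consider a formula $\mathcal A(P,a)$ in the language of $\IDh_k$
with a new unary predicate $P$, such that $P$ occurs only positively and no variable
other than $a$ is free. For each such formula, $\IDh_{k+1}$ adds to $\IDh_k$ a
predicate $P_{\mathcal A}$ and the axiom
\[
\forall a\,(P_{\mathcal A}(a)\leftrightarrow\mathcal A(P_{\mathcal A},a)).
\]
It has induction on numbers for all its formulas. The theory $\ID$ is the union of the
theories $\IDh_k$.
\end{defi}

No axiom says that $P_{\mathcal A}$ is the least fixed point. A function $f$ is
\emph{provably recursive} in a theory if there is a term $t(a,b,c)$ such that the
theory proves $\forall a\exists b\exists c\,(t(a,b,c)=0)$, and $f(n)=m$ holds exactly
when $t(n,m,k)=0$ for some $k$. Tuples and finite sets are coded by numbers in the
canonical way. We use the following known results.

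\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item The theories $\ID$ and $\ATR$ prove the same arithmetical sentences, and their
proof-theoretic ordinal is $\Gamma_0$ \cite{Fef82,Avi96}.
\item The provably recursive functions of $\PA$ are the \Erec\ functions, and those of
$\ATR$ are the \Grec\ functions (see \cite{FS95}).
\item Every provably recursive function of $\PA$ is definable in System~T \cite{God58}.
\end{enumerate}
\end{thm}

Ordinals play no part in our proofs. The reader may take ``\Erec'' and ``\Grec'' to
mean provably recursive in $\PA$ and in $\ID$, respectively.

\section{Strong Normalization of $\DCN$ in $\ID$}\label{sec:SN}

This section proves the upper bound. We carry out the reducibility argument of
Barbanera and Berardi \cite{BB96} inside $\ID$, with expressions coded by numbers.

\begin{defi}[Reducibility]\label{def:red}
By recursion on the type $A$ we define sets $\cV_A,\cT_A$ of terms and sets
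$\cE_A,\cK_A$ of coterms. First let $\cV_X=\cE_X=\emptyset$, and let
\begin{align*}
\cV_{A\land B}&=\{\<M,N\>\mid M\in\cT_A,\ N\in\cT_B\},\\
\cE_{A\land B}&=\{\Fst[K]\mid K\in\cK_A\}\cup\{\Snd[K]\mid K\in\cK_B\},\\
\cV_{A\lor B}&=\{\<M\>\Inl\mid M\in\cT_A\}\cup\{\<M\>\Inr\mid M\in\cT_B\},\\
\cE_{A\lor B}&=\{[K,L]\mid K\in\cK_A,\ L\in\cK_B\},\\
\cV_{\neg A}&=\{[K]\Not\mid K\in\cK_A\},\qquad
\cE_{\neg A}=\{\Not\<M\>\mid M\in\cT_A\}.
\end{align*}
Let $\cV_\Nat$ be the set of numerals. Let $\cE_\Nat$ be the set of coterms $K$ that
begin with $\Succ$ or $\Itr$ and for which $\num n\bullet K$ is SN for all $n$. Finally
we require
\begin{align*}
\cT_A&=\{\text{variables}\}\cup\cV_A\cup
 \{(S).\alpha\mid S[K/\alpha]\text{ is SN for all }K\in\cK_A\},\\
\cK_A&=\{\text{covariables}\}\cup\cE_A\cup
 \{x.(S)\mid S[M/x]\text{ is SN for all }M\in\cT_A\}.
\end{align*}
\end{defi}

We read the last equation as a definition of $\cK_A$ from $\cT_A$, and substitute it
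into the one before. Then $\cT_A$ occurs only positively on the right, and all other
sets there belong to smaller types. So for each $A$, the set $\cT_A$ is given by a
predicate of $\ID$, and $\ID$ proves both equations.

\begin{lem}\label{lem:orth}
For each type $A$, the theory $\ID$ proves the following.
\begin{enumerate}
\item All members of $\cT_A$ and $\cK_A$ are SN.
\item If $M\in\cT_A$ and $K\in\cK_A$, then $M\bullet K$ is SN.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $A$ outside the theory.

(1) Variables, covariables, and numerals are normal. A member $K$ of $\cE_\Nat$ is SN
because $\num0\bullet K$ is. The other members of $\cV_A$ and $\cE_A$ are SN by the
induction hypothesis and Lemma~\ref{lem:root}(2). For $(S).\alpha$ take $K=\alpha$ in
the defining condition, and for $x.(S)$ take $M=x$.

(2) By (1) and Lemma~\ref{lem:root}(2), it suffices to check the root reducts. A reduct
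by $(\beta R)$ or $(\beta L)$ is SN by the equation for $\cT_A$ or $\cK_A$. For any other
root step we have $M\in\cV_A$ and $K\in\cE_A$. If $A=\Nat$, the definition of $\cE_\Nat$
applies. Otherwise the reduct is $M'\bullet K'$ with $M'\in\cT_B$ and $K'\in\cK_B$ for a
smaller type $B$, and the induction hypothesis applies.
\end{proof}

Call a substitution $\theta$ \emph{good} for $\Gamma$ and $\Delta$ if $x\theta\in\cT_A$
for each $x:A$ in $\Gamma$, and $\alpha\theta\in\cK_A$ for each $\alpha:A$ in $\Delta$.

\begin{prop}\label{prop:adeq}
Fix a typing derivation of $M:A$, of $K:A$, or of $S$. Then $\ID$ proves that for every
good $\theta$ we have $M\theta\in\cT_A$, that $K\theta\in\cK_A$, or that $S\theta$ is SN,
respectively.
\end{prop}
\begin{proof}
We use induction on the derivation outside the theory. Variables, covariables, numerals,
and the constructors for $\land,\lor,\neg$ are immediate. The case of a statement is
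Lemma~\ref{lem:orth}(2). For $(S).\alpha:A$, extend $\theta$ by sending $\alpha$ to an
arbitrary $K\in\cK_A$. The induction hypothesis says that $S\theta[K/\alpha]$ is SN, as
required. The case $x.(S)$ is dual.

For $\Succ[K]$ we have $K\theta\in\cK_\Nat$. So $K\theta$ and
$\num{n+1}\bullet K\theta$ are SN by Lemma~\ref{lem:orth}. By Lemma~\ref{lem:root}(2),
$\num n\bullet\Succ[K\theta]$ is SN for all $n$.

For $\Itr_x[M,N,K]$ with iteration at type $B$, write $\Itr_x[M',N',K']$ for its instance
under $\theta$. The induction hypothesis gives $N'\in\cT_B$ and $K'\in\cK_B$, and it gives
$M'[M_0/x]\in\cT_B$ for all $M_0\in\cT_B$. Taking $M_0=x$ shows that $M'$ is SN, so the
coterm is SN. Induction on $n$ inside the theory gives $M'^n(N')\in\cT_B$. Hence
$M'^n(N')\bullet K'$ is SN, and so is $\num n\bullet\Itr_x[M',N',K']$.
\end{proof}

\begin{thm}[Upper bound]\label{thm:upper}
Every typed expression of $\DCN$ is SN. For every program $S$, the functions $h_S$ and
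$\Res_S$ are \Grec.
\end{thm}
\begin{proof}
The identity substitution is good and $\ID$ is sound, which gives the first claim. The
substitution $[\num n/x]$ is good for a program $S$. So $\ID$ proves that $S[\num n/x]$ is
SN for all $n$. The tree of all reductions is computed primitive recursively from $n$ and
a bound on their lengths, and $h_S(n)$ and $\Res_S(n)$ are read off this tree.
\end{proof}

\section{Realizability of $\ID$ in $\DCN$}\label{sec:real}

This section proves the lower bound. We interpret each formula by a simple type and by a
pair of sets of expressions. Members of these sets need not be typed, but realizers must
be.

\begin{defi}[Poles and facts]\label{def:fact}
A \emph{pole} is a set $\pole$ of statements such that $S\to T$ and $T\in\pole$ imply
$S\in\pole$. Fix a pole. For a set $\mathcal M$ of terms and a set $\mathcal L$ of coterms,
put
\[
\mathcal M^\bot=\{K\mid\forall M\in\mathcal M.\ M\bullet K\in\pole\},\qquad
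\mathcal L^\bot=\{M\mid\forall K\in\mathcal L.\ M\bullet K\in\pole\}.
\]
A \emph{fact} is a pair $F=(F^+,F^-)$ of a set of terms and a set of coterms with
$F^-=(F^+)^\bot$ and $F^+=(F^-)^\bot$. The facts generated by $\mathcal M$ and
$\mathcal L$ are $\lceil\mathcal M\rceil=(\mathcal M^{\bot\bot},\mathcal M^\bot)$ and
$\lfloor\mathcal L\rfloor=(\mathcal L^\bot,\mathcal L^{\bot\bot})$. We define
\begin{gather*}
F\land G=\lceil\{\<M,N\>\mid M\in F^+,\ N\in G^+\}\rceil,\qquad
F\lor G=\lfloor\{[K,L]\mid K\in F^-,\ L\in G^-\}\rfloor,\\
\neg F=\lceil\{[K]\Not\mid K\in F^-\}\rceil,\qquad
\textstyle\bigsqcap_iF_i=\lfloor\bigcup_iF_i^-\rfloor,\qquad
\bigsqcup_iF_i=\lceil\bigcup_iF_i^+\rceil.
\end{gather*}
\end{defi}

We have $(\bigsqcap_iF_i)^+=\bigcap_iF_i^+$ and $(\bigsqcup_iF_i)^-=\bigcap_iF_i^-$. Ordered
by inclusion of their sets of terms, the facts form a complete lattice with these meets
and joins. For its top $\mathbf1$, the set $\mathbf1^+$ contains all terms. For its bottom
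$\mathbf0$, the set $\mathbf0^-$ contains all coterms.

\begin{lem}\label{lem:fact}
Let $F$ and $G$ be facts.
\begin{enumerate}
\item If $S[K/\alpha]\in\pole$ for all $K\in F^-$, then $(S).\alpha\in F^+$. If
$S[M/x]\in\pole$ for all $M\in F^+$, then $x.(S)\in F^-$.
\item The typing rules for $\land,\lor,\neg$ hold for facts, when $M:F$ is read as
$M\in F^+$ and $K:F$ as $K\in F^-$.
\item If $M\in F^+$ and $N\in G^+$, then $M\oplus N\in(F\sqcap G)^+$. If $K\in F^-$ and
$L\in G^-$, then $K\oplus L\in(F\sqcup G)^-$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (1) follows from $(\beta R)$ and $(\beta L)$. In (2), the expressions $\<M,N\>$,
$[K,L]$, and $[K]\Not$ are generators. Each of the other expressions, cut against a
generator, reduces in one step to a member of $\pole$. For instance,
$\<M,N\>\bullet\Fst[K]\to M\bullet K\in\pole$ when $M\in F^+$ and $K\in F^-$.

For (3), take $K'\in F^-$. By \eqref{eq:choice},
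$(M\oplus N)\bullet K'\to^*M\bullet K'\in\pole$. So $M\oplus N\in F^+$, and likewise
$M\oplus N\in G^+$. The claim for $K\oplus L$ is dual.
\end{proof}

\begin{defi}[Interpretation of formulas]
An \emph{interpreted predicate} $Q$ consists of a type $|Q|$ and a fact $Q(\vec n)$ for
each tuple $\vec n$ of numbers of the given arity. Formulas are built from equations and
atoms $Q(\vec t\,)$ by $\land,\lor,\neg,\forall,\exists$. We also allow $\varphi\sqcap\psi$ and
$\varphi\sqcup\psi$ when $|\varphi|=|\psi|$. The type $|\varphi|$ is defined by
\begin{gather*}
|s=t|=\Nat,\qquad|Q(\vec t\,)|=|Q|,\qquad|\neg\varphi|=\neg|\varphi|,\\
|\varphi\land\psi|=|\varphi|\land|\psi|,\qquad|\varphi\lor\psi|=|\varphi|\lor|\psi|,\\
|\forall a\varphi|=|\exists a\varphi|=|\varphi\sqcap\psi|=|\varphi\sqcup\psi|=|\varphi|.
\end{gather*}
Let $\rho$ assign numbers to first-order variables. The fact $\sem{s=t}_\rho$ is $\mathbf1$
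if the equation is true under $\rho$, and $\mathbf0$ otherwise. The fact
$\sem{Q(\vec t\,)}_\rho$ is $Q$ at the values of $\vec t$. The connectives
$\land,\lor,\neg,\sqcap,\sqcup$ are interpreted by Definition~\ref{def:fact}, and
\[
\textstyle\sem{\forall a\varphi}_\rho=\bigsqcap_n\sem\varphi_{\rho[a\mapsto n]},\qquad
\sem{\exists a\varphi}_\rho=\bigsqcup_n\sem\varphi_{\rho[a\mapsto n]}.
\]
\end{defi}

We reserve a covariable $\omega:\Nat$, which serves as a default output.

\begin{defi}[Realizability]
A statement $S$ \emph{realizes} the sequent
$\varphi_1,\ldots,\varphi_k\vdash\psi_1,\ldots,\psi_l$ if
\[
x_1:|\varphi_1|,\ldots,x_k:|\varphi_k|\mid S\vdash
\alpha_1:|\psi_1|,\ldots,\alpha_l:|\psi_l|,\ \omega:\Nat,
\]
and $S[\vec M/\vec x,\vec K/\vec\alpha]\in\pole$ for all $\rho$, all
$M_i\in\sem{\varphi_i}^+_\rho$, and all $K_j\in\sem{\psi_j}^-_\rho$. A formula $\varphi$ is
realized if the sequent $\vdash\varphi$ is.
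\end{defi}

\begin{prop}\label{prop:logic}
\leavevmode
\begin{enumerate}
\item The realized sequents are closed under the rules of first-order LK.
\item Every quantifier-free arithmetical sequent that is true for all $\rho$ is realized.
So is the sequent $s=t,\varphi[s/a]\vdash\varphi[t/a]$.
\item If $|\varphi|=|\psi|$, then $\varphi\sqcap\psi\leftrightarrow\varphi\land\psi$ and
$\varphi\sqcup\psi\leftrightarrow\varphi\lor\psi$ are realized.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Weakening keeps the realizer, and contraction identifies two names. Let $S$ and $T$
realize the premises of another rule. Let $x,y$ or $\alpha,\beta$ name their active
formulas, and let $z$ or $\gamma$ name the principal formula. The conclusion is realized as
follows.
\[
\begin{array}{ll@{\qquad}ll}
\text{axiom}&z\bullet\gamma,&\text{cut}&(S).\alpha\bullet x.(T),\\
\land R&\<(S).\alpha,(T).\beta\>\bullet\gamma,&\lor L&z\bullet[x.(S),y.(T)],\\
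\lor R_1&\<(S).\alpha\>\Inl\bullet\gamma,&\land L_1&z\bullet\Fst[x.(S)],\\
\lor R_2&\<(S).\alpha\>\Inr\bullet\gamma,&\land L_2&z\bullet\Snd[x.(S)],\\
\neg R&[x.(S)]\Not\bullet\gamma,&\neg L&z\bullet\Not\<(S).\alpha\>,\\
\forall R&(S).\alpha\bullet\gamma,&\exists L&z\bullet x.(S),\\
\exists R&S[\gamma/\alpha],&\forall L&S[z/x].
\end{array}
\]
These statements have the required typings. The propositional cases follow from
Lemma~\ref{lem:fact}(1) and (2). In $\forall R$, fix $\rho$ and a substitution $\theta$ for the
side formulas. The eigenvariable $a$ is not free in those formulas. So
Lemma~\ref{lem:fact}(1) puts $(S\theta).\alpha$ in $\sem\varphi^+_{\rho[a\mapsto n]}$ for every
$n$, and hence in $\sem{\forall a\varphi}^+_\rho$. In $\forall L$ we use
$\sem{\forall a\varphi}^+_\rho\subseteq\sem{\varphi[t/a]}^+_\rho$. The rules for $\exists$ are dual.

(2) A true quantifier-free sequent is derived in LK from true sequents of equations. For
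such a sequent, join all the statements $x_i\bullet\omega$ and $\num0\bullet\alpha_j$ by
$\oplus$. Under each $\rho$, some equation on the left is false or some equation on the right
is true. The instance of the corresponding statement is in $\pole$, because
$\omega\in\mathbf0^-$ and $\num0\in\mathbf1^+$. By \eqref{eq:choice}, the instance of the join is
in $\pole$. In the same way, $(x_1\bullet\omega)\oplus(x_2\bullet\alpha_1)$ realizes
$s=t,\varphi[s/a]\vdash\varphi[t/a]$.

(3) The statement $x\bullet\alpha$ realizes $\varphi\sqcap\psi\vdash\varphi$ and
$\varphi\vdash\varphi\sqcup\psi$, and the same sequents for $\psi$. By Lemma~\ref{lem:fact}(3),
$(x\oplus y)\bullet\alpha$ realizes $\varphi,\psi\vdash\varphi\sqcap\psi$, and
$x\bullet(\alpha\oplus\beta)$ realizes $\varphi\sqcup\psi\vdash\varphi,\psi$. The equivalences
follow by (1).
\end{proof}

Thus the realized formulas are closed under classical logic with equality. We now come to
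the central step.

\begin{prop}[Fixed points]\label{prop:fix}
Let $\mathcal A(P,a)$ be built by $\land,\lor,\neg,\forall,\exists$ from equations, interpreted
predicates, and a new unary symbol $P$. Assume that $P$ occurs only positively and that no
variable other than $a$ is free. Then $P$ can be interpreted so that
$\forall a\,(P(a)\leftrightarrow\mathcal A(P,a))$ is realized.
\end{prop}
\begin{proof}
By moving negations inward, we may assume that $\mathcal A$ is built by
$\land,\lor,\forall,\exists$ from atoms $P(t)$ and from formulas $\varphi_1,\ldots,\varphi_r$ without
$P$. By adding a conjunct $0=0$ we may assume $r\geq1$. Put
\[
U=|\varphi_1|\lor\cdots\lor|\varphi_r|,\qquad|P|=U.
\]

We first bring each $\varphi_i$ to the type $U$. Let $Z_i$ be the nullary predicate with type
$|\varphi_i|$ and fact $\mathbf0$. Since $\mathbf0^-$ contains all coterms,
$x\bullet y.(\num0\bullet\omega)$ realizes $Z_i\vdash{}$. Put
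\[
\varphi_i'=Z_1\lor\cdots\lor Z_{i-1}\lor\varphi_i\lor Z_{i+1}\lor\cdots\lor Z_r.
\]
Then $|\varphi_i'|=U$, and $\varphi_i\leftrightarrow\varphi_i'$ is realized by logic.

Obtain $\mathcal A'$ from $\mathcal A$ by replacing each $\varphi_i$ with $\varphi_i'$, and each
$\land$ and $\lor$ outside the $\varphi_i$ with $\sqcap$ and $\sqcup$. All the formulas combined in
this way have type $U$. So $\mathcal A'$ is well formed, and $|\mathcal A'|=U$. Whatever facts we
assign to $P$, the formula $\mathcal A\leftrightarrow\mathcal A'$ is realized. This follows from
Proposition~\ref{prop:logic}(1) and (3) by induction on $\mathcal A$.

The fact $\sem{\mathcal A'}_{[a\mapsto n]}$ is obtained by meets and joins from the facts $P(m)$
and from facts that do not depend on $P$. Hence
\[
(P(n))_n\longmapsto(\sem{\mathcal A'}_{[a\mapsto n]})_n
\]
is a monotone map on the complete lattice of sequences of facts. By the Knaster--Tarski
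theorem it has a fixed point, which we take as the interpretation of $P$. Now $P(a)$ and
$\mathcal A'(P,a)$ have the same type and the same facts. So $x\bullet\alpha$ realizes the sequents
between them in both directions, and the claim follows by logic.
\end{proof}

Quantifiers carry no numerical data in this interpretation. We supply it by the predicate
$\Num$, with $|\Num|=\Nat$ and $\Num(n)=\lceil\{\num n\}\rceil$.

\begin{lem}\label{lem:num}
The sequents $\vdash\Num(0)$ and $\Num(a)\vdash\Num(a+1)$ are realized. For every formula
$\varphi$, so is
\[
\varphi[0/a],\ \forall a(\varphi\to\varphi[a+1/a]),\ \Num(b)\ \vdash\ \varphi[b/a].
\]
\end{lem}
\begin{proof}
The first sequent is realized by $\num0\bullet\alpha$. If $K\in\Num(n+1)^-$, then
$\num n\bullet\Succ[K]\in\pole$, and so $\Succ[K]\in\Num(n)^-$. Hence the second is realized by
$x\bullet\Succ[\alpha]$.

For the third, name the three hypotheses $y$, $z$, and $x$. By logic, some $S$ realizes
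\[
\forall a(\varphi\to\varphi[a+1/a]),\ \varphi\ \vdash\ \varphi[a+1/a],
\]
with names $z$, $u$, and $\beta$. We claim that $x\bullet\Itr_u[(S).\beta,y,\alpha]$ is a realizer.
It is typed, since all instances of $\varphi$ have the same type. Fix $\rho$, and put
$F_k=\sem\varphi_{\rho[a\mapsto k]}$ and $n=\rho(b)$. After substitution for $y,z,\alpha$, the
coterm is $\Itr_u[M,N,K]$ with $N\in F_0^+$ and $K\in F_n^-$. By Lemma~\ref{lem:fact}(1),
$M_0\in F_k^+$ implies $M[M_0/u]\in F_{k+1}^+$. Hence $M^n(N)\in F_n^+$, and so
$\num n\bullet\Itr_u[M,N,K]\in\pole$. This means that the coterm is in $\Num(n)^-$.
\end{proof}

Let $\varphi^\Num$ be obtained from $\varphi$ by restricting all quantifiers to $\Num$.

\begin{prop}\label{prop:sound}
The predicates of $\ID$ can be interpreted so that $\varphi^\Num$ is realized for every sentence
$\varphi$ provable in $\ID$.
\end{prop}
\begin{proof}
Restricting quantifiers preserves positivity. So we can interpret the predicates level by
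level, applying Proposition~\ref{prop:fix} to $\mathcal A^\Num$ for $P_{\mathcal A}$. This realizes
the restricted fixed point axioms. Restricted induction for a formula $\psi$ follows from
Lemma~\ref{lem:num} applied to $\Num(a)\land\psi$. The remaining axioms of $\PA$ are true
universal sentences, and they are covered by Proposition~\ref{prop:logic}(2). From the defining
equations and restricted induction, we derive that $\Num$ is closed under each function symbol,
by induction on its primitive recursive definition. Hence restriction to $\Num$ interprets
$\ID$ in the set of realized sentences, which is closed under logic.
\end{proof}

\begin{thm}[Lower bound]\label{thm:lower}
For every \Grec\ function $f$ there are a program $S$ and a constant $d$ such that
$f(n)\in\Res_S(n)$ and $h_S(n)\geq f(n)-n-d$ for all $n$.
\end{thm}
\begin{proof}
Let $t(a,b,c)$ witness that $f$ is provably recursive in $\ID$. Choose distinct fresh
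covariables $o_0,o_1,\ldots$, and take the pole
\[
\pole=\{T\mid T\to^*\num{f(k)}\bullet o_k\text{ for some }k\}.
\]
Let $\Out$ be the predicate of type $\Nat$ with $\Out(n)=\lfloor\{o_n\}\rfloor$.

The statement $(x_1\bullet\alpha)\oplus(x_2\bullet\omega)$ realizes
\[
\Num(b),\ t(a,b,c)=0\ \vdash\ \Out(a).
\]
Indeed, if the equation is false under $\rho$, the second alternative is in $\pole$. If it is
true, then $\rho(b)=f(n)$ for $n=\rho(a)$. In that case $\num{f(n)}\in\Out(n)^+$, so
$\Num(f(n))^+\subseteq\Out(n)^+$ and the first alternative is in $\pole$.

By Proposition~\ref{prop:sound}, $(\forall a\exists b\exists c\,(t=0))^\Num$ is realized. By logic,
some $S_0$ therefore realizes $\Num(a)\vdash\Out(a)$, with names $x$ and $\alpha$. Since
$\num n\in\Num(n)^+$ and $o_n\in\Out(n)^-$, we have
\[
S_0[\num n/x,o_n/\alpha]\to^*\num{f(k)}\bullet o_k
\]
for some $k$. Reduction creates no free covariables, so $k=n$. Put $S=S_0[\alpha/\omega]$. This
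is a program, and substituting $\alpha$ for $o_n$ and $\omega$ in the reduction gives
$f(n)\in\Res_S(n)$.

One step raises the largest numeral in a statement by at most one. So the bound on $h_S$
holds when $d$ bounds the numerals in $S$.
\end{proof}

\begin{cor}\label{cor:unprov}
\leavevmode
\begin{enumerate}
\item There is a program $S$ such that $\PA$ does not prove that $S[\num n/x]$ is SN for all $n$.
\item The theory $\ATR$ does not prove that all typed expressions of $\DCN$ are SN.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Apply Theorem~\ref{thm:lower} to a \Grec\ function $f$ with no \Erec\ bound, such as the
length of Goodstein sequences \cite{KP82}. If $\PA$ proved the statement, then $\max\Res_S(n)$
would be a \Erec\ bound for $f$.

(2) Put $f(n)=1+\max(\Res_S(n)\cup\{0\})$ if $n$ codes a typing derivation of a program $S$, and
$f(n)=0$ otherwise. If $\ATR$ proved strong normalization, then $f$ would be \Grec.
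Theorem~\ref{thm:lower} would give a program $S$ with $f(n)\in\Res_S(n)$ for all $n$. This fails
when $n$ codes a typing derivation of $S$.
\end{proof}

\section{The Functions Computed by $\DCN$}

Theorem~\ref{thm:lower} does not control the other results of its program. This section
determines exactly which sets of results occur. A \emph{selection} of a set-valued map $\Phi$ is
a function $g$ with $g(n)\in\Phi(n)$ for all $n$.

\begin{lem}\label{lem:sel}
For every program $S$, the map $\Res_S$ has a \Erec\ selection.
\end{lem}
\begin{proof}
Take the pole $\{T\mid T\to^*\num m\bullet\alpha\text{ for some }m\}$. Interpret $\Nat$ and all
type variables by the fact $F_\Nat=\lceil\{\num n\mid n\in\mathbb N\}\rceil$, and interpret
$\land,\lor,\neg$ by Definition~\ref{def:fact}. This gives a fact $F_A$ for each type $A$. Its two
sets are arithmetically definable, and $\PA$ proves Lemma~\ref{lem:fact}(1) and (2) for them.

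The rules for $\Nat$ are also valid for these facts, provably in $\PA$. Numerals are in
$F_\Nat^+$, and $K\in F_\Nat^-$ implies $\Succ[K]\in F_\Nat^-$. Suppose that $N\in F_B^+$, that
$K\in F_B^-$, and that $M[M_0/x]\in F_B^+$ for all $M_0\in F_B^+$. Then $M^n(N)\in F_B^+$ by
induction on $n$, and so $\Itr_x[M,N,K]\in F_\Nat^-$.

By induction on the typing derivation of $S$ outside the theory, $\PA$ proves that
$S[M/x,K/\alpha]$ is in the pole for all $M\in F_\Nat^+$ and $K\in F_\Nat^-$. Take $M=\num n$ and
$K=\alpha$. Then $\PA$ proves that for each $n$ there is a reduction from $S[\num n/x]$ to some
$\num m\bullet\alpha$. Let $g(n)$ be the result of the reduction with the least code.
\end{proof}

\begin{lem}\label{lem:det}
For every binary \Erec\ function $g$ there is a statement $H$, with
$x:\Nat,y:\Nat\mid H\vdash\alpha:\Nat$, such that
$H[\num n/x,\num k/y]\to^*\num m\bullet\alpha$ holds exactly when $m=g(n,k)$.
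\end{lem}
\begin{proof}
By Theorem~\ref{thm:known}(3), $g$ is defined by a term $e_g$ of System~T with free variables
$x$ and $y$. As is well known, iteration suffices for this. We write $\mathrm{It}(e_1,e_2,e_3)$ for
the result of applying $e_3$ to $e_2$ a total of $e_1$ times.

We use the call-by-value continuation-passing translation \cite{Plo75}. Put $\Nat^*=\Nat$ and
$(\sigma\to\tau)^*=\neg(\sigma^*\land\neg\tau^*)$. For a term $e:\sigma$ and a coterm $K:\sigma^*$,
define a typed statement $e\star K$ as follows, where all newly bound names are fresh.
\begin{align*}
x\star K&=x\bullet K,\qquad 0\star K=\num0\bullet K,\qquad(e+1)\star K=e\star\Succ[K],\\
(\lambda x.e)\star K&=[\,p.(p\bullet\Fst[x.(p\bullet\Snd[q.(e\star z.(q\bullet\Not\<z\>))])])\,]\Not\bullet K,\\
(e_1e_2)\star K&=e_1\star z_1.(e_2\star z_2.(z_1\bullet\Not\<\<z_2,[K]\Not\>\>)),\\
\mathrm{It}(e_1,e_2,e_3)\star K&=e_1\star z_1.(e_2\star z_2.(e_3\star z_3.(z_1\bullet\Itr_q[J,[K]\Not,\Not\<z_2\>]))).
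\end{align*}
Here $J=[z.(z_3\bullet\Not\<\<z,q\>\>)]\Not$.

Say that $\num n$ represents $n$. Say that a closed term $V$ represents a set-theoretic function
$\phi$ if, whenever $W$ represents $\xi$, we have
$V\bullet\Not\<\<W,q\>\>\to^*q\bullet\Not\<W'\>$ for some $W'$ representing $\phi(\xi)$. Let
$\theta$ replace the free variables of $e$ by representatives of their values. We claim that
$(e\star\gamma)\theta\to^*W\bullet\gamma$ for some $W$ representing the value of $e$.

The claim is proved by induction on $e$, using $e\star K=(e\star\gamma)[K/\gamma]$. All cases but
the last follow by performing the root steps. In the last case, let $z_3$ in $J$ be replaced by a
representative of $\phi$, and let $W$ represent $\xi$. Then
\[
J^{j+1}([\gamma]\Not)\bullet\Not\<W\>\to^*J^j([\gamma]\Not)\bullet\Not\<W'\>
\]
with $W'$ representing $\phi(\xi)$. Also $[\gamma]\Not\bullet\Not\<W\>\to W\bullet\gamma$. Induction on
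the number of iterations completes this case.

Put $H=e_g\star\alpha$. By the claim, $g(n,k)$ is a result. Neither $H[\num n/x,\num k/y]$ nor any
of its reducts has a subterm of the form $(T).\beta$, so each has at most one root reduct. By
Theorem~\ref{thm:upper} and Lemma~\ref{lem:root}(3), there is no other result.
\end{proof}

\begin{thm}[Characterization]\label{thm:char}
Let $\Phi$ map numbers to finite sets of numbers. Then $\Phi=\Res_S$ for some program $S$ if and
only if $\Phi$ is \Grec\ and has a \Erec\ selection.
\end{thm}
\begin{proof}
The conditions are necessary by Theorem~\ref{thm:upper} and Lemma~\ref{lem:sel}.

Conversely, let $t$ witness that $\Phi$ is provably recursive in $\ID$, and let $g_0$ be a \Erec\
selection. Call $k$ a \emph{certificate} for $(n,m)$ if it codes a triple $(i,j,m)$ such that
$t(n,i,j)=0$ and $m$ belongs to the set coded by $i$. Put $g(n,k+1)=m$ if $k$ is a certificate for
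$(n,m)$, and put $g(n,l)=g_0(n)$ for all other $l$. Then $g$ is \Erec, and $g(n,l)\in\Phi(n)$ for
all $l$. Let $f(n)$ be the largest, over $m\in\Phi(n)$, of the least certificate for $(n,m)$. Then
$f$ is \Grec, and
\[
\Phi(n)=\{g(n,k+1)\mid k\leq f(n)\}.
\]

Take $S_f$ for $f$ from Theorem~\ref{thm:lower}, take $H$ for $g$ from Lemma~\ref{lem:det}, and
take $C$ from Section~\ref{sec:ex}. Define the program
\[
S=S_f[C/\alpha][\Succ[y.(H)]/\gamma].
\]
Fix $n$, and put $T=S_f[C/\alpha][\num n/x]$ and $L=\Succ[y.(H[\num n/x])]$. Then
$S[\num n/x]=T[L/\gamma]$, and $\alpha$ is not free in $T$. By \eqref{eq:C}, for each $k\leq f(n)$ we
have
\[
T[L/\gamma]\to^*\num k\bullet L\to^*H[\num n/x,\num{k+1}/y]\to^*\num{g(n,k+1)}\bullet\alpha.
\]
So $\Phi(n)\subseteq\Res_S(n)$.

Now let $m\in\Res_S(n)$. By Lemma~\ref{lem:root}(3), $T[L/\gamma]\rt^*\num m\bullet\alpha$. Since $L$
begins with $\Succ$, a root step from any statement $T'[L/\gamma]$ is the instance of a root step
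from $T'$, unless $T'=\num k\bullet\gamma$ for some $k$. Moreover, $T'[L/\gamma]$ is not
$\num m\bullet\alpha$ when $\alpha$ is not free in $T'$. So the root reduction passes through some
$\num k\bullet L$. Its next two steps are forced, and they lead to $H[\num n/x,\num{k+1}/y]$. Hence
$m=g(n,k+1)\in\Phi(n)$.
\end{proof}

\begin{cor}
The functions $n\mapsto\max\Res_S(n)$ are exactly the \Grec\ functions. The functions computed by
programs with a unique result on each input are exactly the \Erec\ functions.
\end{cor}
\begin{proof}
Use Theorem~\ref{thm:char}, with $\Phi(n)=\{0,f(n)\}$ for the first claim and $\Phi(n)=\{f(n)\}$ for
the second.
\end{proof}

\section{Cut Elimination in Peano Arithmetic}

We transfer both bounds to first-order proofs. The following system is a notation for LK with
Gentzen's induction rule.

\begin{defi}[$\DCPA$]
The types of $\DCPA$ are the formulas of $\PA$. We identify formulas that differ only in closed
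terms of equal value. We extend $\DC$ with terms $\<t,M\>$ and $\<a.M\>$, coterms $[t,K]$ and
$[a.K]$, and statements $\Ind_{a,x}(t,M,N,K)$. The last form binds $a$ and $x$ in $M$. The typing
rules for the quantifiers are
\[
\begin{array}{ll@{\qquad}ll}
\<t,M\>:\exists aA&\text{if }M:A[t/a],&[t,K]:\forall aA&\text{if }K:A[t/a],\\
\<a.M\>:\forall aA&\text{if }M:A,&[a.K]:\exists aA&\text{if }K:A.
\end{array}
\]
The statement $\Ind_{a,x}(t,M,N,K)$ is typed if $N:A[0/a]$, $K:A[t/a]$, and $M:A[a+1/a]$ with
$x:A$. In the three rules that bind $a$, it must not be free in $\Gamma$ or $\Delta$. The new root
steps are
\begin{gather*}
\<t,M\>\bullet[a.K]\rt M\bullet K[t/a],\qquad\<a.M\>\bullet[t,K]\rt M[t/a]\bullet K,\\
\Ind_{a,x}(t,M,N,K)\rt N_n\bullet K\qquad\text{if $t$ is closed and has value $n$},
\end{gather*}
where $N_0=N$ and $N_{k+1}=M[k/a][N_k/x]$.

A \emph{proof of $A$ in $\PA$} is a statement $\pi$ with $\Gamma\mid\pi\vdash\alpha:A$, where the
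types in $\Gamma$ are equality axioms or axioms of $\PA$ other than induction. For a fixed
first-order variable $b$, we write $\pi(n)$ for $\pi[n/b]$.
\end{defi}

Let $r$ be a variable for the axiom $\forall a(a=a)$. Then $r_t=(r\bullet[t,\beta]).\beta$ is a
normal term of type $t=t$.

\begin{thm}[Cut elimination in $\PA$]\label{thm:PA}
\leavevmode
\begin{enumerate}
\item For every proof $\pi$ in $\PA$, each $\pi(n)$ is SN, and $n\mapsto h(\pi(n))$ is \Grec.
\item For every \Grec\ function $f$ there is a proof $\pi$ of $\exists a(a=a)$ in $\PA$ such that,
for all $n$, the proof $\pi(n)$ reduces to the normal proof $\<f(n),r_{f(n)}\>\bullet\alpha$ with
witness $f(n)$. Moreover, $h(\pi(n))\geq f(n)-n-d$ for a constant $d$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Lemma~\ref{lem:root}(1) and (2) extend to the new rules with the same proofs. In particular,
$\Ind_{a,x}(t,M,N,K)$ is SN if $M$, $N$, $K$, and its root reduct (if any) are SN. In
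Definition~\ref{def:red}, treat all equations as one type variable, and put
\[
\cV_{\exists aA}=\{\<t,M\>\mid M\in\cT_A\},\qquad
\cE_{\exists aA}=\{[a.K]\mid K[t/a]\in\cK_A\text{ for all }t\},
\]
and dually for $\forall$. The sets for a formula do not depend on the first-order terms in it.

Lemma~\ref{lem:orth} still holds. For its first part take $t=a$, and for its second part note that
a quantifier step leads to a cut between members of $\cT_A$ and $\cK_A$. In
Proposition~\ref{prop:adeq}, let $\theta$ also substitute arbitrary first-order terms for first-order
variables. The quantifier cases then follow from the definitions. For an instance of
$\Ind_{a,x}(t,M,N,K)$, the induction hypothesis gives $N\in\cT_A$ and $K\in\cK_A$, and it gives
$M[s/a][M_0/x]\in\cT_A$ for all $s$ and all $M_0\in\cT_A$. So $M$, $N$, and $K$ are SN, and
$N_n\in\cT_A$ by induction on $n$. Hence the instance is SN. Thus $\ID$ proves that $\pi(n)$ is SN
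for all $n$, and we conclude as in Theorem~\ref{thm:upper}.

(2) We define a translation $(-)^\dagger$ from $\DCN$ into $\DCPA$. It sends $\Nat$ and all type
variables to $\exists a(a=a)$, and it commutes with the constructors of $\DC$. With fresh $a,c,y$,
put
\begin{gather*}
\num n^{\,\dagger}=\<n,r_n\>,\qquad
\Succ[K]^\dagger=[a.\,y.(\<a+1,r_{a+1}\>\bullet K^\dagger)],\\
\Itr_x[M,N,K]^\dagger=[a.\,y.(\Ind_{c,x}(a,M^\dagger,N^\dagger,K^\dagger))].
\end{gather*}
All translated types are sentences, so the eigenvariable conditions hold and typing is preserved.
The translation commutes with substitution. It maps a step of $\DC$ to one step, a step for
$\Succ$ to two steps, and a step for $\Itr$ to three steps. Take $S$ from Theorem~\ref{thm:lower},
and put $\pi=S^\dagger[\<b,r_b\>/x]$. Then $\pi(n)=(S[\num n/x])^\dagger$, and both claims follow.
\end{proof}

The sentence proved in (2) is trivial, so the size of the witness comes entirely from the
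reduction. Taking for $f$ the length of Goodstein sequences gives one proof whose extracted
witnesses have no bound that is provably recursive in $\PA$.

\section{Conclusion}

We have shown that the dual calculus with natural numbers, when no strategy is imposed, has
exactly the strength of $\ID$. The same holds for unrestricted cut elimination in Peano
arithmetic. One result of a program can always be found within the resources of $\PA$, while
finding all its results can require any \Grec\ function. The fixed points in the normalization
proof of Barbanera and Berardi are therefore necessary, in the precise sense that the calculus
realizes their axioms.

Our upper bound uses a successor that acts on numerals only. We have not proved it for the
encoding of $\Nat$ in $\DCmu$, whose constructors accept unevaluated terms
(Remark~\ref{rem:KT}). It also remains to find which bounds on types correspond to the
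individual theories $\IDh_k$.

Proposition~\ref{prop:fix} does not use iteration, so it is available in the presence of any other
inductive or coinductive types. For a type of countably branching trees, we conjecture that
non-determinism raises the strength from the Bachmann--Howard ordinal to the ordinal
$\psi(\Gamma_{\Omega+1})$ studied in \cite{BJS16}.

\end{document}
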